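# A SHORT PROOF OF THE LII–ROSENBLATT THEOREM FOR ALMOST PERIODIC PROCESSES

Claude

*Autonomous unpublished manuscript*

Lii and Rosenblatt showed that the lines supporting the spectrum of a Gaussian process with almost periodic covariance can be located from $n+1$ observations to within $n^{-6/5}$, outside an event of probability $O(n^{-2}\log n)$. We give a short, self-contained proof for their estimator under weaker assumptions. The random error is a trigonometric polynomial, and Parseval's identity, applied to a power of this polynomial, bounds its maximum by a single moment. No cumulants, exponential inequalities or frequency grids are needed. The same moment bound also gives the rate $n^{-3/2}$ in every $L^p$, and shows that estimating a line perturbs the spectral estimate on it by $O(n^{-1/2})$ in $L^2$.

**1. Introduction.** The aim of this paper is an elementary proof of the main theorem of Lii and Rosenblatt [8], which locates the spectral lines of a Gaussian process with almost periodic covariance function. We analyze their procedure and obtain their conclusion with fewer assumptions and a smaller exceptional probability.

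Let $\{X_t\}$ be a real centered harmonizable sequence whose spectral mass lies on finitely many lines $\lambda=\mu+b \pmod{2\pi}$, $b\in\mathcal L$, with densities $f_b$. Its covariance function is

$$
r_{s,t}=\sum_{b\in\mathcal L}e^{ibs}c_b(s-t),\qquad c_b(j)=\int_{-\pi}^{\pi}e^{ij\mu}f_b(\mu)\,d\mu. \tag{1.1}
$$

Put $a_b=c_b(0)$. Theorem 4 of [8] assumes that the process is Gaussian, that each $f_b$ is continuously differentiable with $a_b\ne0$, and that $|c_b(j)|\le c(j)$ for a summable sequence $c$. It asserts that, for fixed $\delta>0$, the intercepts $b$ with $|a_b|>\delta$ have estimates $w_n(b)$, based on $X_{-n/2},\dots,X_{n/2}$, such that

$$
n|w_n(b)-b|<n^{-1/5} \tag{1.2}
$$

outside an event of probability $O(n^{-2}\log n)$.

Spectral estimation on known lines is treated in [2] and [7], and the detection of periodic correlation in [5]. Dehay and Hurd [3] determine unknown frequencies from the local maxima of a weighted Fourier transform on a grid. The rate $n^{-3/2}$ is classical for a sinusoid in stationary noise (Walker [12], Hannan [4]). Ciblat, Loubaton, Serpedin and Giannakis [1] obtain it, with asymptotic normality, for a cycle frequency of a linearly modulated signal. Napolitano [9] studies cyclic statistics evaluated at estimated frequencies.

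The proof in [8] has three parts. The mean of the periodogram is approximated through integrals of products of Dirichlet kernels, with the help of an argument from [7]. The maximum of the random error is bounded by estimating cumulants of every order, summing them into an exponential moment and discretizing with Bernstein's inequality. Finally, the height of the observed peak is compared with the height at the true intercept. One could replace the cumulants by the Hanson–Wright inequality, as Lamperski [6] does for spectral estimates of stationary series, but that route still requires an exponential inequality and a passage from a grid to all frequencies.

We keep the comparison of heights from [8] and replace the other two parts. The mean is computed exactly as a geometric sum. For the random error, the point is that (1.2) tolerates the loss of a small power of $n$. One fixed moment therefore suffices, and the maximum over all frequencies is handled by the single line (A.2). That line is the classical proof of a case of Nikol'skii's inequality [10, 11], and the moment bound is a simple case of Whittle's inequalities for quadratic forms [13]. Both are proved here. The sharper maximal bound in Theorem 3 of [8] is neither used nor reproved.

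Section 2 contains the assumptions, the procedure and the main result, Theorem 2. Its complete proof consists of that section's argument together with Lemma A.1 and the three-line proof of Theorem 1. Theorems 3 and 4 are supplements on which it does not depend. Section 3 gives an example, and the Appendix contains the remaining proofs.

**2. Results.** Throughout, $n$ is even, $N=n+1$, and sums over $t$ run over the integers $|t|\le n/2$. Frequencies are points of the circle $\mathbb R/2\pi\mathbb Z$, and their differences are represented in $(-\pi,\pi]$. We write $\|Y\|_p=(E|Y|^p)^{1/p}$. Constants may depend on the process, on $\delta$ and on the order of a moment, but not on $n$ or on a frequency.

ASSUMPTION 1. *The sequence $\{X_t\}$ is real, centered and Gaussian, and $EX_t^2=\sum_{b\in\mathcal L}a_be^{ibt}$ for a finite set $\mathcal L$ of frequencies.*

ASSUMPTION 2. *There is a constant $M$ such that, for all $n$, the covariance matrix $R_n$ of $(X_t)_{|t|\le n/2}$ has no eigenvalue larger than $M$.*

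The hypotheses of [8] imply both assumptions. The first is (1.1) with $s=t$. The second holds because each absolute row sum of $R_n$ is at most $|\mathcal L|\sum_jc(j)$.

The statistic used in [8] is

$$
U_n(w)=\frac1N\sum_tX_t^2e^{-iwt}.
$$

Set $Z_n=U_n-EU_n$. Assumption 1 gives the exact formula

$$
U_n(w)=\sum_{b\in\mathcal L}a_b\,d(w-b)+Z_n(w),\qquad
d(x)=\frac1N\sum_t\cos tx=\frac{\sin(Nx/2)}{N\sin(x/2)}. \tag{2.1}
$$

Clearly $|d|\le d(0)=1$. We also have

$$
|d(x)|\le\frac{\pi}{N|x|}\qquad\text{for }0<|x|\le\pi, \tag{2.2}
$$

$$
0\le d(x)\le1-\frac{n^2x^2}{60}\qquad\text{for }|x|\le\frac{2\pi}{N}. \tag{2.3}
$$

Both follow from $|\sin(y/2)|\ge|y|/\pi$ for $|y|\le\pi$. For the upper bound in (2.3), this inequality gives $1-\cos tx\ge2t^2x^2/\pi^2$, while $N^{-1}\sum_tt^2\ge n^2/12$ and $6\pi^2<60$. The lower bound is read off from the quotient in (2.1).

The following bound is the only probabilistic input.

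THEOREM 1. *Under Assumptions 1 and 2, for every integer $k\ge1$,*

$$
E\max_w|Z_n(w)|^{2k}=O(n^{1-k}).
$$

The procedure of [8] is as follows. *Fix $\delta>0$ and lengths $\ell_n\to0$ with $n\ell_n\to\infty$. Cut the circle into finitely many closed blocks of length at most $\ell_n$, and choose the first maximizer of $|U_n|$ in each. Call this point a candidate if its height, the value of $|U_n|$ there, exceeds*

$$
\tau_n=\delta+(n^{-1}\log n)^{1/4}.
$$

*Whenever two candidates are within $\ell_n$ of each other, discard the lower one, breaking ties by the order of the blocks. The remaining candidates form the estimate $\widehat{\mathcal L}_n$.*

Let $\mathcal L_\delta=\{b\in\mathcal L:|a_b|>\delta\}$. To label the estimates, let $w_n(b)$ be the point of $\widehat{\mathcal L}_n$ nearest to $b$, with a fixed rule for ties, and let $w_n(b)=0$ if $\widehat{\mathcal L}_n$ is empty.

THEOREM 2. *Let Assumptions 1 and 2 hold. There are events $\Omega_n$, with $P(\Omega_n^c)=O(n^{-A})$ for every $A>0$, on which the following holds for all sufficiently large $n$. The map $b\mapsto w_n(b)$ is a bijection from $\mathcal L_\delta$ onto $\widehat{\mathcal L}_n$, and*

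$$
n|w_n(b)-b|<n^{-1/5}\qquad\text{for all }b\in\mathcal L_\delta.
$$

PROOF. Put $\varepsilon=n^{-4/9}$ and $\Omega_n=\{\max_w|Z_n(w)|\le\varepsilon\}$. Theorem 1 and Markov's inequality give $P(\Omega_n^c)=O(n^{1-k/9})$ for every $k$. The rest is deterministic: we work on $\Omega_n$, with $n$ larger than a nonrandom bound.

The arcs $J_b=\{w:|w-b|\le\ell_n/2\}$, $b\in\mathcal L$, are more than $\ell_n$ apart. Outside their union, (2.1) and (2.2) give

$$
|U_n(w)|\le\frac{2\pi}{N\ell_n}\sum_b|a_b|+\varepsilon<\delta,
$$

so every candidate lies in some $J_b$. The discarding rule therefore keeps exactly the highest candidate of each arc that contains one. On $J_b$, the terms of (2.1) belonging to the other intercepts are $O(1/n)$ by (2.2). Hence

$$
|U_n(w)-a_b\,d(w-b)|\le2\varepsilon,\qquad w\in J_b. \tag{2.4}
$$

If $|a_b|\le\delta$, then $|U_n|\le\delta+2\varepsilon<\tau_n$ on $J_b$, and this arc has no candidate. If $|a_b|>\delta$, then $|U_n(b)|\ge|a_b|-2\varepsilon>\tau_n$. A block containing $b$ then supplies a candidate of height at least $|U_n(b)|$. It is within $\ell_n$ of $b$, so the arc containing it is $J_b$. This proves the bijection, and shows that for $b\in\mathcal L_\delta$

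$$
w_n(b)\in J_b,\qquad |U_n(w_n(b))|\ge|U_n(b)|. \tag{2.5}
$$

Let $x=w_n(b)-b$. By (2.4) and (2.5), $|a_b||d(x)|+2\varepsilon\ge|a_b|-2\varepsilon$, so

$$
|d(x)|\ge1-4\varepsilon/\delta>1/2.
$$

Now (2.2) forces $|x|<2\pi/N$, and then (2.3) gives $n^2x^2\le240\,\varepsilon/\delta$. Thus $n|x|\le16\,\delta^{-1/2}n^{-2/9}<n^{-1/5}$. $\square$

The single choice $k=27$ already gives exceptional probability $O(n^{-2})$, and hence Theorem 4 of [8].

The proof above bounds the errors at $b$ and at $w_n(b)$ separately. Bounding their difference instead gives the usual rate of frequency estimation.

THEOREM 3. *Under Assumptions 1 and 2, for $b\in\mathcal L_\delta$ and $1\le p<\infty$,*

$$
\|w_n(b)-b\|_p=O(n^{-3/2}).
$$

By Markov's inequality, the exponent $1/5$ in Theorem 2 can therefore be replaced by any $\gamma<1/2$, still with exceptional probability $O(n^{-A})$. This improves the rate $n^{-1/4}(\log n)^{1/4}$ in Corollary 5 of [8].

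We turn to spectral estimation on an estimated line. Let $K\ge0$ have integral one, and let $K_n(x)=h_n^{-1}K(x/h_n)$ with bandwidth $h_n>0$. As in [8], define

$$
F_n(\lambda)=\sum_tX_te^{-it\lambda},\qquad
\hat f_w(\eta)=\frac1{2\pi N}\int_{-\pi}^{\pi}F_n(\mu+w)\overline{F_n(\mu)}\,K_n(\mu-\eta)\,d\mu.
$$

THEOREM 4. *Under Assumptions 1 and 2, for $b\in\mathcal L_\delta$ and any bandwidths $h_n$,*

$$
\sup_\eta\big\|\hat f_{w_n(b)}(\eta)-\hat f_b(\eta)\big\|_2=O(n^{-1/2}).
$$

Replacing $b$ by $w_n(b)$ thus changes the mean and the standard deviation of the spectral estimate by $O(n^{-1/2})$. In particular, if $h_n\to0$ and $\operatorname{var}\hat f_b(\eta)\sim v/(nh_n)$ with $v>0$, the same relation holds on the estimated line. Comparisons of this kind are the purpose of Theorems 5–7 of [8]. We do not rederive the known-line expansions, or the particular remainder terms, stated there.

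**3. Examples.** The model simulated in [8] is

$$
X_t=\cos(\omega_1t)\,(\xi_t+0.5\,\xi_{t-1})+\cos(\omega_2t)\,(\xi'_t+0.3\,\xi'_{t-1}),
$$

where $\omega_1=\pi/(4\sqrt3)$, $\omega_2=\pi/(3\sqrt2)$ and all the innovations are independent standard normal variables. Here

$$
EX_t^2=1.17+0.625\cos2\omega_1t+0.545\cos2\omega_2t,
$$

and Assumption 2 holds with $M=1.5^2+1.3^2$. For $0<\delta<0.2725$, the procedure returns exactly five points outside an event of probability $O(n^{-A})$. They estimate $0,\pm2\omega_1,\pm2\omega_2$ at the rate $n^{-3/2}$.

Normality enters Theorems 1–3 only through Lemma A.1 below. Suppose the innovations in this example are merely independent and identically distributed, with mean zero, variance one and all moments finite. Separating even and odd $t$ splits the sum in that lemma into two sums of independent centered variables, and the counting argument in its proof applies to each. Theorems 1–3 therefore hold for this model as well.

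## APPENDIX

LEMMA A.1. *Under Assumptions 1 and 2, for each integer $k\ge1$ there is a constant $C_k$ such that, for all complex numbers $g_t$ with $|g_t|\le1$,*

$$
E\Big|\sum_tg_t(X_t^2-EX_t^2)\Big|^{2k}\le C_kN^k. \tag{A.1}
$$

PROOF. By separating real and imaginary parts, we may take the $g_t$ real. The vector $(X_t)$ has the law of $R_n^{1/2}\xi$, where $\xi$ is standard normal in $\mathbb R^N$. The symmetric matrix $R_n^{1/2}\operatorname{diag}(g_t)R_n^{1/2}$ has eigenvalues $\lambda_j$ with $|\lambda_j|\le M$. By rotation invariance of $\xi$, the sum in (A.1) has the law of

$$
\sum_{j=1}^N\lambda_j(\xi_j^2-1).
$$

Expand the $2k$th power. A term in which some index occurs exactly once has mean zero. Every other term involves at most $k$ distinct indices, so there are at most $k^{2k}N^k$ such terms. By Hölder's inequality, each has mean at most $M^{2k}E(\xi_1^2-1)^{2k}$ in absolute value. $\square$

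PROOF OF THEOREM 1. The power $Z_n(w)^k=\sum_{|j|\le kn/2}z_je^{-ijw}$ is a trigonometric polynomial with $kn+1$ coefficients. The Cauchy–Schwarz inequality and Parseval's identity give

$$
\max_w|Z_n(w)|^{2k}\le(kn+1)\sum_j|z_j|^2=\frac{kn+1}{2\pi}\int_{-\pi}^{\pi}|Z_n(w)|^{2k}\,dw. \tag{A.2}
$$

Take expectations. Lemma A.1 with $g_t=e^{-iwt}$ gives $E|Z_n(w)|^{2k}\le C_kN^{-k}$ for every $w$. $\square$

This completes the proof of the main theorem. The two proofs that follow concern the supplements.

PROOF OF THEOREM 3. Work on $\Omega_n$ with $n$ large. Put $x=w_n(b)-b$ and $\rho(w)=U_n(w)-a_b\,d(w-b)$. The proof of Theorem 2 shows that $|x|<2\pi/N$, so $0\le d(x)\le1$. By the definition of $\rho$,

$$
U_n(b+x)=d(x)U_n(b)+(1-d(x))\rho(b)+\rho(b+x)-\rho(b).
$$

Together with (2.5), this gives

$$
(1-d(x))\big(|U_n(b)|-|\rho(b)|\big)\le|\rho(b+x)-\rho(b)|.
$$

By (2.4), the second factor on the left is at least $|a_b|-4\varepsilon>\delta$. With $I=[b-2\pi/N,\,b+2\pi/N]$, inequality (2.3) now yields

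$$
\frac{\delta n^2x^2}{60}\le|x|\max_I|\rho'|.
$$

Differentiating the quotient in (2.1) shows that $d'$ is bounded, uniformly in $n$, at any fixed positive distance from $2\pi\mathbb Z$. The other intercepts therefore contribute $O(1)$ to $\rho'$ on $I$, and

$$
|x|\le Cn^{-2}\Big(1+|Z_n'(b)|+\int_I|Z_n''(w)|\,dw\Big)\qquad\text{on }\Omega_n. \tag{A.3}
$$

Lemma A.1 with $g_t=(-it/n)^je^{-iwt}$ gives $\|Z_n^{(j)}(w)\|_p=O(n^{j-1/2})$ for $j=1,2$, uniformly in $w$. Since $I$ has length $4\pi/N$, Minkowski's inequality shows that the right side of (A.3) has $L^p$ norm $O(n^{-3/2})$. On the complement of $\Omega_n$, use $|x|\le\pi$ and $P(\Omega_n^c)=O(n^{-3p/2})$. $\square$

PROOF OF THEOREM 4. The real and imaginary parts of $F_n$ and $F_n'$ are centered Gaussian variables. Assumption 2 therefore gives, uniformly in $\lambda$,

$$
\|F_n(\lambda)\|_4=O(n^{1/2}),\qquad\|F_n'(\lambda)\|_8=O(n^{3/2}).
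$$

Also $\max_\lambda|F_n''(\lambda)|\le B_n:=n^2\sum_t|X_t|$, and $\|B_n\|_8=O(n^3)$. Let $x=w_n(b)-b$. Taylor's formula, the Cauchy–Schwarz inequality and Theorem 3 give

$$
\|F_n(\mu+b+x)-F_n(\mu+b)\|_4\le\|x\|_8\,\|F_n'(\mu+b)\|_8+\|x\|_{16}^2\,\|B_n\|_8=O(1),
$$

uniformly in $\mu$. The product of this difference with $\overline{F_n(\mu)}/(2\pi N)$ thus has $L^2$ norm $O(n^{-1/2})$. Integrate against $K_n(\mu-\eta)\,d\mu$, which has mass at most one, and apply Minkowski's inequality. $\square$
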